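\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand\AG{\mathcal{A}(\Gamma)}
\newcommand\Clear{\textsc{Clear}}

\title{Optimal Bounds for Sweeping Arrangements of Curves and Non-Piercing Regions in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an arrangement of $n$ Jordan curves in the plane, any two of which cross at most $k$ times. A \emph{sweep} shrinks one curve of $\Gamma$ continuously to a point while the others stay fixed. Its \emph{width} is the largest number of points in which the moving curve crosses a single fixed curve. Snoeyink and Hershberger proved that width $2$ can be achieved for $k=2$, and asked what can be maintained for larger $k$. Dalal, Gangopadhyay, Raman and Ray proved that a non-piercing arrangement can be swept so that it stays non-piercing, and conjectured that such arrangements have sweeps of width $2k$.

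We determine the optimal width up to constant factors for all $n$ and all even $k\ge4$. Every arrangement, piercing or not, has a sweep of width $O(k\log n)$, and this is best possible even for non-piercing arrangements. If the sweep must also keep the arrangement non-piercing, then the optimal width is $\Theta(kn)$. This answers the question of Snoeyink and Hershberger and disproves the conjecture: already for $k=4$, no bound in terms of $k$ alone is possible.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The \emph{line sweep} of Bentley and Ottmann~\cite{BO79} processes a planar arrangement by moving a line across it and recording only how the line currently meets the input. Edelsbrunner and Guibas~\cite{EG89} replaced the line by a flexible curve. Their \emph{topological sweep} retains the property that makes the method useful, which is that the moving curve meets each input object in few points. It is therefore a basic question how few points can be guaranteed when the input consists of general curves.

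Call a set of curves \emph{$k$-intersecting} if any two of them cross at most $k$ times. Snoeyink and Hershberger~\cite{SH90} proved that a $2$-intersecting arrangement can be swept by any one of its curves so that it remains $2$-intersecting. They showed that the corresponding statement is false for $k\ge3$, and asked which intersection property can be maintained instead.

Dalal, Gangopadhyay, Raman and Ray~\cite{DGRR24} gave a partial answer. Two regions are \emph{non-piercing} if neither disconnects the other. The main theorem of~\cite{DGRR24} says that a non-piercing arrangement can be swept by any one of its curves so that it remains non-piercing. The theorem does not bound the number of crossings. Its authors give a non-piercing $4$-intersecting arrangement in which six crossings are unavoidable, and conjecture that $2k$ crossings suffice for non-piercing $k$-intersecting arrangements.

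We settle both questions. The \emph{width} of a sweep is the largest number of crossings, at any one time, between the moving curve and a single fixed curve. Formal definitions are in Section~\ref{sec:prelim}. Our main theorem needs no assumption on piercing.

\begin{restatable}[Sweeping $k$-intersecting arrangements]{theorem}{upperthm}
\label{thm:upper}
Let $\Gamma$ be a $k$-intersecting set of $n\ge2$ curves. For every $\gamma\in\Gamma$ and every point $P$ inside $\gamma$ and on no curve, there is a sweep of $\AG$ by $\gamma$ to $P$ of width $O(k\log n)$.
\end{restatable}

Two Jordan curves cross an even number of times, so the first case not covered by~\cite{SH90} is $k=4$. From this value on, Theorem~\ref{thm:upper} is optimal, and assuming that the input is non-piercing does not help.

\begin{restatable}[Lower bound]{theorem}{lowerthm}
\label{thm:lower}
For every even $k\ge4$ and every $n\ge8$, there are a non-piercing $k$-intersecting set $\Gamma$ of $n$ curves, a curve $\gamma\in\Gamma$ and a point $P$, such that every sweep of $\AG$ by $\gamma$ to $P$ has width at least
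\[
\left\lceil\frac{k-2}{14}\right\rceil\cdot\lfloor\log_7(n-1)\rfloor .
\]
\end{restatable}

The sweeps in Theorem~\ref{thm:lower} are allowed to pierce the other curves. Hence the conjecture of~\cite{DGRR24} is false even in its weakest form, and it stays false if $2k$ is replaced by any function of $k$. If unbounded curves are admitted, as in~\cite{SH90}, the bound $\Theta(k\log n)$ holds for every $k\ge3$ (see the remarks at the end of Section~\ref{sec:lower}).

Our third result is the optimal quantitative form of the main theorem of~\cite{DGRR24}. It shows that keeping the arrangement non-piercing raises the width from logarithmic to linear in $n$.

\begin{restatable}[Non-piercing sweeps]{theorem}{npthm}
\label{thm:np}
Let $k\ge4$ be even and let $n\ge5$. Every non-piercing $k$-intersecting set of $n$ curves has, for every $\gamma$ and $P$, a non-piercing sweep of width at most $k(2n-3)$. For some such set and some $\gamma$ and $P$, every non-piercing sweep has width at least $(k-2)\lfloor(n-3)/2\rfloor$.
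\end{restatable}

The new part of Theorem~\ref{thm:np} is the lower bound. The upper bound follows by counting the operations used in~\cite{DGRR24}. For example, thirteen $4$-intersecting curves can force a non-piercing sweep to cross one curve ten times.

Several earlier ideas are related to our proofs. Kyn\v{c}l, Pach, Radoi\v{c}i\'c and T\'oth~\cite{KPRT15} showed that two points can be joined by a path that crosses each curve of a $k$-intersecting family at most $2k$ times; Lemma~\ref{lem:path} is an easy version of their result. They also used nested cables of parallel curves on a cylinder to force crossings with a single transversal curve, and the construction in Section~\ref{sec:lower} has similar building blocks. Har-Peled, Nayyeri, Salavatipour and Sidiropoulos~\cite{HNSS16} used divide and conquer along shortest paths to approximate homotopy height within a logarithmic factor, and the proof of Theorem~\ref{thm:upper} follows this general plan. There, as in the work of Biedl, Chambers, Kostitsyna and Rote~\cite{BCKR25} on pseudolines, the cost is the total length of the moving curve. We must control its crossings with every curve separately, and the paths that do so need not form a tree. We therefore prove a version of the three-path separator of Lipton and Tarjan~\cite{LT79} and Thorup~\cite{T04} for arbitrary systems of paths.

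The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:sweeping} describes two sweeping operations, and Section~\ref{sec:separators} constructs the paths and separators. Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:np} are proved in Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:np}, respectively. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}
A \emph{curve} is a Jordan curve in the plane. We write $\tilde\gamma$ for the closed bounded region of a curve $\gamma$. A point is \emph{inside} $\gamma$ if it is in the interior of $\tilde\gamma$, and \emph{outside} $\gamma$ if it is not in $\tilde\gamma$.

\smallskip\noindent{\bf Arrangement.}
A finite set $\Gamma$ of curves is in \emph{general position} if no point lies on three curves, and any two curves meet in finitely many points and cross at each of them. All input sets are in general position. By the Schoenflies theorem we may take their curves to be polygonal. The arrangement $\AG$ is the subdivision of the plane into \emph{vertices}, \emph{edges} and \emph{cells} induced by $\Gamma$.

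\smallskip\noindent{\bf Non-piercing regions.}
Curves $\alpha$ and $\beta$, or their regions, are \emph{non-piercing} if each of $\tilde\alpha\setminus\tilde\beta$ and $\tilde\beta\setminus\tilde\alpha$ is path-connected or empty. A set of curves is non-piercing if all its pairs are. Curves that cross at most twice are non-piercing.

\smallskip\noindent{\bf Sweeping.}
Let $\gamma\in\Gamma$, and let $P$ be a point inside $\gamma$ that lies on no curve. A \emph{sweep of $\AG$ by $\gamma$ to $P$} is a continuous family of curves $\gamma_t$, $0\le t<1$, with $\gamma_0=\gamma$, such that
\begin{enumerate}[(i)]
\item $\tilde\gamma_t\subseteq\tilde\gamma_{t'}$ whenever $t>t'$, and $\bigcap_t\tilde\gamma_t=\{P\}$;
\item the set $\Gamma_t=(\Gamma\setminus\{\gamma\})\cup\{\gamma_t\}$ is in general position for all $t$ outside a finite set of exceptional times.
\end{enumerate}
The other times are called \emph{regular}. The \emph{width} of the sweep is the supremum of $|\gamma_t\cap\alpha|$ over all regular $t$ and all $\alpha\in\Gamma\setminus\{\gamma\}$. The sweep is \emph{non-piercing} if $\Gamma_t$ is non-piercing at all regular times. Non-piercing sweeps are the ones studied in~\cite{DGRR24}.

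\begin{observation}
\label{obs:mixed}
Let $Z$ be a closed disk inside $\gamma$. Every sweep has a regular time $t$ at which $Z$ contains both a point inside $\gamma_t$ and a point outside $\gamma_t$.
\end{observation}
\begin{proof}
The times at which $Z$ has a point inside $\gamma_t$ form a non-empty open subset of $[0,1)$. So do the times at which it has a point outside. These two sets cover $[0,1)$, because a curve has empty interior. Their intersection is therefore non-empty and open, and it contains a regular time.
\end{proof}

\section{Sweeping}
\label{sec:sweeping}
In Sections~\ref{sec:sweeping}--\ref{sec:upper}, $\Gamma$ is a $k$-intersecting set of $n\ge2$ curves with $k\ge2$, and $\gamma$ and $P$ are fixed. We may assume that the union of the curves is connected. If it is not, join two components by an arc within a cell, avoiding $P$, and add a thin curve around this arc. The new curve crosses two curves twice each. Repeating this at most doubles $n$, and a sweep of the larger set is also a sweep of $\Gamma$.

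The cells in $\tilde\gamma$ are now open disks. Let $X$ be the barycentric subdivision of the part of $\AG$ in $\tilde\gamma$. Its vertices are the vertices of $\AG$, a \emph{midpoint} on each edge and a \emph{center} in each cell. Each triangle of $X$ has one vertex of each kind. Since $\AG$ has at most $kn(n-1)$ edges, $X$ has at most $4kn^2$ triangles. We draw $X$ so that $P$ lies in the interior of a triangle $\tau_P$.

We record the swept part of $\tilde\gamma$ as a subcomplex $Y$ of $X$. Initially $Y=\gamma$, and $Y$ grows by two operations.
\begin{enumerate}[(i)]
\item \emph{Extend along an edge.} If $vw$ is an edge with $v\in Y$ and $w\notin Y$, add $vw$ and $w$.
\item \emph{Fill a triangle.} If exactly one edge $e$ of a triangle $\tau$ is not in $Y$, add $e$ and $\tau$.
\end{enumerate}
A vertex of $Y$ is \emph{active} if some edge incident to it is not in $Y$.

\begin{lemma}
\label{lem:ops}
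Suppose that a sequence of these operations adds everything except the open triangle $\tau_P$. Suppose also that no curve of $\Gamma\setminus\{\gamma\}$ ever contains more than $a$ active vertices. Then there is a sweep of width at most $2a$.
\end{lemma}
\begin{proof}
Draw a small disk around each vertex of $X$, and a thin strip along each edge. Call what is left of a triangle its \emph{core}. We can arrange that $P$ is in the core of $\tau_P$, and that the curves meet the disks in radii and the strips in their center lines. Let $N(Y)$ be the part of $\tilde\gamma$ covered by the disks, strips and cores of the elements of $Y$. The \emph{front} is the boundary between $N(Y)$ and the rest of $\tilde\gamma$. The front crosses a curve $\alpha$ once for each pair $(v,e)$ in which $v$ is a vertex of $Y$ and $e\notin Y$ is an edge of $X$ on $\alpha$ incident to $v$. There are at most $2a$ such pairs.

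Initially the front is a parallel copy of $\gamma$, and we move $\gamma$ onto it. Each operation adds to $N(Y)$ a topological disk that meets $N(Y)$ in one arc. So the front remains a Jordan curve, and we can push it monotonically across this disk. In operation~(i) we push a thin finger along $vw$ until it covers $w$, and then inflate the finger. In operation~(ii) we push across the core and then across the strip, closing the edge $e$ from its two ends. In both cases the crossing numbers change at no more than one instant, where they pass from their old values to their new values. At the end the front bounds the core of $\tau_P$, and we contract it to $P$.
\end{proof}

\section{Short Paths and Separators}
\label{sec:separators}
The first lemma is a weak form of a theorem in~\cite{KPRT15}. We include the short proof.

\begin{lemma}
\label{lem:path}
Every vertex $x$ of $X$ is joined to $\gamma$ by a path $\pi_x$ in $X$ that meets $\gamma$ only in its last vertex, and that has at most $3k+1$ vertices on each curve of $\Gamma\setminus\{\gamma\}$.
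\end{lemma}
\begin{proof}
If $x\in\gamma$, take the trivial path. Otherwise $x$ is equal or adjacent to the center of a cell $C$. Let $\alpha_1,\dots,\alpha_m=\gamma$ be a shortest sequence of curves such that $\alpha_1$ has an edge on $C$ and consecutive curves cross. Any curve $\beta$ crosses at most three members of the sequence, since otherwise $\beta$ would give a shortcut.

For $i<m$, let $\alpha_i'$ be a close parallel copy of $\alpha_i$, with $\alpha_1'$ passing through $C$. Then $\beta$ crosses $\alpha_i'$ exactly $|\beta\cap\alpha_i|$ times if $\beta\ne\alpha_i$, and not at all if $\beta=\alpha_i$. The union of the copies is connected and meets $\gamma$, so it contains a simple arc from $C$ to $\gamma$. (If $m=1$, take an arc within $C$.) Stop the arc at its first point on $\gamma$. It crosses each $\beta$ at most $3k$ times. The cells and edges that it visits give a walk in $X$ through centers and midpoints, with at most $3k$ vertices on $\beta$. Prepend $x$ and extract a path.
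\end{proof}

Fix such a path $\pi_x$ for every $x$. For a triangle $\tau$ with vertices $x,y,z$, let $S_\tau$ be the union of $\gamma$, the three edges of $\tau$, and the paths $\pi_x,\pi_y,\pi_z$. This is a connected graph. The next lemma corresponds to the separator theorem of~\cite{LT79,T04}, in which the paths come from a spanning tree. Here they may cross each other arbitrarily.

\begin{lemma}
\label{lem:separator}
For every set $W$ of at least two triangles of $X$, there is a triangle $\tau$ such that each component of $\tilde\gamma\setminus S_\tau$ contains at most $|W|/2$ triangles of $W$.
\end{lemma}
\begin{proof}
We add sets of edges, and sets of triangles, modulo $2$. Call a vertex or an edge \emph{interior} if it does not lie on $\gamma$. For a set $c$ of triangles, let $\partial c$ be the set of interior edges that have exactly one of their two triangles in $c$. Collapsing $\gamma$ to a point turns $\tilde\gamma$ into a sphere. Hence a set of interior edges with even degree at every interior vertex equals $\partial c$ for exactly two sets $c$, which are complementary. This applies to $z_e=\pi_x+e+\pi_y$ for every interior edge $e=xy$.

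Suppose that the lemma is false. Then for every $\tau$, some component $H_\tau$ of $\tilde\gamma\setminus S_\tau$ contains more than half of $W$. As $|W|\ge2$, this component is not $\tau$ itself. Let $e$ be an interior edge of $\tau$. Since $z_e\subseteq S_\tau$, all triangles of $H_\tau$ lie in the same one of the two sets with boundary $z_e$. The other set, which we call $c_e$, is the one that contains less than half of $W$. Thus $c_e$ depends only on $e$, and it is disjoint from $H_\tau$ for both triangles $\tau$ on $e$.

Now sum over the interior edges $e$ of a fixed triangle $\tau$. The path of an interior vertex of $\tau$ occurs twice, and the path of a vertex on $\gamma$ has no edges. So
\[
\partial\sum_e c_e=\sum_e z_e=\partial\{\tau\}.
\]
It follows that $\sum_e c_e$ is either $\{\tau\}$ or its complement. It is disjoint from $H_\tau$, so $\sum_e c_e=\{\tau\}$. Finally, add these equations over all $\tau$. On the left each $c_e$ occurs twice, which gives the empty set. On the right we get the set of all triangles. This is a contradiction.
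\end{proof}

\section{Sweeping \texorpdfstring{$k$}{k}-Intersecting Curves}
\label{sec:upper}

\upperthm*

\begin{proof}
A \emph{piece} is an open topological disk that is a union of open triangles, open edges and vertices of $X$. We define a recursive procedure $\Clear(R,\tau)$, where $R$ is a piece and $\tau$ is a triangle in $R$. It is called under the following condition.
\begin{quote}
$(*)$ $R$ is disjoint from $Y$. The boundary of $R$ lies in $Y$, except possibly for one open edge of $\tau$ that has $R$ on only one side.
\end{quote}
The procedure adds to $Y$ all of $R$ except the open triangle $\tau$. Starting from $Y=\gamma$, we call it on the interior of $\tilde\gamma$ and the triangle $\tau_P$.

\smallskip\noindent{\bf The procedure.}
If $R=\tau$, there is nothing to do. Otherwise, let $S$ be the graph given by Lemma~\ref{lem:separator} for the set of triangles in $R$. Let $R_0,\dots,R_s$ be the components of $R\setminus S$, with $\tau\subseteq R_0$. Each of them has at most half of the triangles of $R$.

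Collapse the complement of $R$ to a point $\infty$. This gives a sphere, on which $G=(S\cap R)\cup\{\infty\}$ is an embedded graph. It is connected, because $S$ is connected and contains $\gamma$, which is disjoint from $R$. Its faces are $R_0,\dots,R_s$, so these are pieces. Choose a spanning tree of the dual graph of $G$, rooted at $R_0$. For $i\ge1$, let $e_i$ be the edge of $G$ that corresponds to the tree edge from $R_i$ to its parent, and let $\tau_i$ be the triangle of $R_i$ on $e_i$. By planar duality, the edges of $G$ other than $e_1,\dots,e_s$ form a spanning tree $T$ of $G$. The procedure has three steps.
\begin{enumerate}[1.]
\item Add the edges of $T$ and the vertices of $S\cap R$ by operation~(i), growing $T$ away from $\infty$.
\item For $i\ge1$, taking children before their parents, call $\Clear(R_i,\tau_i)$ and then add $e_i$ and $\tau_i$ by operation~(ii).
\item Call $\Clear(R_0,\tau)$.
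\end{enumerate}
Step~1 is possible because all vertices on the boundary of $R$ are in $Y$. When $R_i$ is called, the edges of $T$ and the edges $e_j$ of its children have been added. For $i\ge1$, the only part of its boundary not in $Y$ is therefore $e_i$. For $i=0$, it is the exceptional edge of $R$, if there is one. So $(*)$ holds for every call. After $\Clear(R_i,\tau_i)$ returns, $e_i$ is the only edge of $\tau_i$ not in $Y$, and operation~(ii) applies. By induction, the procedure has the stated effect.

\smallskip\noindent{\bf The width.}
Every vertex $v\in Y\setminus\gamma$ was added in Step~1 of some call, and it lies in the set $S\cap R$ of that call. Since $R$ is open, all edges at $v$ lie in $R$. Once the call has returned, $v$ is no longer active. Hence, at any moment, each active vertex lies on $\gamma$ or in the set $S\cap R$ of a call that is still running.

Fix $\alpha\in\Gamma\setminus\{\gamma\}$. It has at most $k$ vertices on $\gamma$. The pieces of the running calls are nested, and their numbers of triangles start from at most $4kn^2$ and at least halve at each level. So at most $2\log_2n+3$ of these pieces have more than $k$ triangles. By Lemma~\ref{lem:path}, each of the corresponding calls contributes at most $3(3k+1)$ vertices on $\alpha$. All other running calls take place within one piece with at most $k$ triangles, and contribute at most $3k$ vertices in total. Thus $\alpha$ never contains more than
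\[
4k+(9k+3)(2\log_2n+3)
\]
active vertices. The theorem now follows from Lemma~\ref{lem:ops}.
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}
Write $k=2q+2$ with $q\ge1$. We build a pattern of seven curves and substitute it into itself repeatedly. Each level of substitution will force $\lceil q/7\rceil$ further crossings.

\smallskip\noindent{\bf The pattern.}
We use polar coordinates $(\rho,\theta)$, with the angle $\theta$ measured modulo $7$. We define regions $A_1,\dots,A_7$ with boundaries $\alpha_1,\dots,\alpha_7$. For $1<\rho\le q+3$, the region $A_i$ meets the circle of radius $\rho$ in the arc $i\le\theta\le r_i(\rho)$. In this range $\alpha_i$ consists of a \emph{straight} side $\theta=i$ and a \emph{slanted} side $\theta=r_i(\rho)$.
\begin{enumerate}[(a)]
\item For $1\le\rho\le q+2$, put $r_i(\rho)=i+w(\rho)$. The function $w$ is constant on $[1,2]$. On each interval $[j+1,j+2]$, $j=1,\dots,q$, it moves linearly from one of the values $\frac12,\frac{13}2$ to the other, and $w(q+2)=\frac12$. We call the open annulus $j+1<\rho<j+2$ the $j$th \emph{round}.
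\item The region $A_i$ contains the disk $\rho<1$ if $w(1)=\frac{13}2$, and is disjoint from this disk if $w(1)=\frac12$. In both cases, $\alpha_i$ contains an arc of angular length $\frac12$ on the circle $\rho=1$, and these seven arcs are disjoint.
\item For $q+2\le\rho\le q+3$, the functions $r_1,\dots,r_6$ increase one after another, in this order, with $r_i$ going from $i+\frac12$ to $8-\frac i{14}$. The function $r_7$ stays at $\frac{15}2$.
\item Outside the disk $Z=\{\rho\le q+3\}$, the region $A_i$ is the sector given by $i\le\theta\le8-\frac i{14}$ and $\rho\le q+11-i$.
\end{enumerate}

A \emph{cable} is a non-piercing $k$-intersecting set of curves together with a closed disk, its \emph{box}, that satisfies the following: each curve has exactly one arc outside the box, these arcs are pairwise disjoint, and the parts of the regions outside the box are nested.

\begin{lemma}
\label{lem:pattern}
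The curves $\alpha_1,\dots,\alpha_7$ form a cable with box $Z$.
\end{lemma}
\begin{proof}
Let $i<j$. In each round, the slanted side of each of $\alpha_i,\alpha_j$ crosses the straight side of the other once. In~(c), the slanted side of $\alpha_i$ crosses both sides of $\alpha_j$ once. There are no other crossings and no triple points, so the total is $2q+2=k$.

For $1<\rho\le q+2$, the regions $A_i$ and $A_j$ meet the circle of radius $\rho$ in distinct arcs of equal length. Each of $A_i\setminus A_j$ and $A_j\setminus A_i$ therefore meets this circle in one non-empty arc, which varies continuously with $\rho$. Neither difference meets the disk $\rho<1$. In~(c), the arc of $A_j\setminus A_i$ shrinks and disappears for good when $r_i$ passes $r_j$. At that radius $A_i\setminus A_j$ acquires a second arc, and its two arcs are joined in~(d), beyond radius $q+11-j$. Hence both differences are connected. The conditions outside $Z$ hold by~(d).
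\end{proof}

\smallskip\noindent{\bf Substitution.}
Let $F_0$ be a single curve, with a small disk that meets it in one arc as its box. Suppose that the cable $F_{h-1}$ has been defined. Its box, together with a band along the arcs outside the box, is an annulus that contains all its curves. For $i=1,\dots,7$, choose a homeomorphism $\varphi_i$ of the plane that maps
\begin{itemize}
\item this annulus onto a very thin neighborhood of $\alpha_i$,
\item the box onto a small disk $Z_i$ around the middle of the arc of $\alpha_i$ on the circle $\rho=1$, and
\item the arcs outside the box onto arcs that run parallel to $\alpha_i$.
\end{itemize}
Let $F_h=\bigcup_i\varphi_i(F_{h-1})$, with box $Z$. Two curves in the same set $\varphi_i(F_{h-1})$ are the image of a pair in $F_{h-1}$. Two curves from $\varphi_i(F_{h-1})$ and $\varphi_j(F_{h-1})$, with $i\ne j$, are arranged exactly like $\alpha_i$ and $\alpha_j$, since neither meets the box of the other. So $F_h$ is a cable with $7^h$ curves.

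\begin{lemma}
\label{lem:force}
Suppose that $\Gamma\setminus\{\gamma\}$ contains a homeomorphic image $F$ of $F_h$, whose box $Z$ lies inside $\gamma$ and does not contain $P$. Then for every sweep there are a regular time $t$ and a curve $\beta\in F$ such that $Z$ has points both inside and outside $\gamma_t$, and
\[
|\gamma_t\cap\beta\cap Z|\ge h\lceil q/7\rceil .
\]
\end{lemma}
\begin{proof}
The case $h=0$ is Observation~\ref{obs:mixed}. Let $h\ge1$. After a homeomorphism, we may assume that $F=F_h$. Apply the induction hypothesis to each set $\varphi_i(F_{h-1})$ with its box $Z_i$, and let $t_i$ and $\beta_i$ be the resulting time and curve. In every round, $\beta_i$ has a straight side and a slanted side, close to those of $\alpha_i$.

\begin{claim}
\label{claim:round}
For every round there is an index $i$ such that $\gamma_{t_i}$ meets $\beta_i$ within that round.
\end{claim}

\noindent\emph{Proof of the claim.}
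Suppose not. Then, in this round, each side of $\beta_i$ lies entirely inside or entirely outside $\gamma_{t_i}$. This divides the seven indices into four types. We show that the types together contain at most six indices.

First note that, for any $a<b<c$, the six sides of $\beta_a,\beta_b,\beta_c$ in this round contain a Jordan curve $\lambda$ that goes around the annulus. Indeed, as $\theta$ increases, the slanted side of $\beta_c$ leads from the straight side of $\beta_a$ to that of $\beta_b$. The slanted side of $\beta_a$ leads from the straight side of $\beta_b$ to that of $\beta_c$, and the slanted side of $\beta_b$ leads from the straight side of $\beta_c$ to that of $\beta_a$. These three arcs cover the angles from $a$ to $b$, from $b$ to $c$, and from $c$ to $a+7$. Joining them along the straight sides gives $\lambda$. All the boxes $Z_i$ are inside $\lambda$, and $P$ is outside.

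\smallskip\noindent\emph{Type 1: both sides are inside.}
Suppose that three indices have this type, and let $i$ be one of them with the smallest $t_i$. Since the regions $\tilde\gamma_t$ decrease, the curve $\lambda$ of these three indices lies in $\tilde\gamma_{t_i}$. Then $Z_i\subseteq\tilde\lambda\subseteq\tilde\gamma_{t_i}$. But $Z_i$ has a point outside $\gamma_{t_i}$. So at most two indices have this type.

\smallskip\noindent\emph{Type 2: both sides are outside.}
Suppose that three indices have this type, and let $i$ be one of them with the largest $t_i$. Then $\lambda$ is disjoint from $\tilde\gamma_{t_i}$. But $\tilde\gamma_{t_i}$ is connected, and contains both $P$ and a point of $Z_i$. So at most two indices have this type.

\smallskip\noindent\emph{Type 3: the straight side is inside and the slanted side is outside.}
Suppose that two indices $i,j$ have this type. The point where the slanted side of $\beta_i$ crosses the straight side of $\beta_j$ is outside $\gamma_{t_i}$ and inside $\gamma_{t_j}$. Hence $t_j<t_i$. By symmetry $t_i<t_j$, which is impossible. So at most one index has this type.

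\smallskip\noindent\emph{Type 4: the straight side is outside and the slanted side is inside.}
The same argument allows at most one index. This proves the claim.

\smallskip
There are $q$ rounds, so some index $i$ satisfies Claim~\ref{claim:round} for at least $\lceil q/7\rceil$ of them. The rounds are disjoint from each other and from $Z_i$. Therefore $\gamma_{t_i}$ meets $\beta_i$ in at least $(h-1)\lceil q/7\rceil+\lceil q/7\rceil$ points of $Z$. Since $Z_i\subset Z$, the box $Z$ has points on both sides of $\gamma_{t_i}$.
\end{proof}

\lowerthm*

\begin{proof}
Let $h=\lfloor\log_7(n-1)\rfloor$. Take $F_h$, a large circle $\gamma$ around it, and a point $P$ inside $\gamma$ that is not in the box or on any curve. Add small disjoint circles outside $\gamma$ until there are $n$ curves, and apply Lemma~\ref{lem:force}.
\end{proof}

\noindent{\bf Remark (other choices of $P$ and $\gamma$).}
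If $P$ is placed in the box $Z$, we apply Lemma~\ref{lem:force} to a box $Z_i$ that avoids $P$, and lose only one level. Choosing the sweep curve does not help either, if the whole plane is to be swept. Take two distant copies of $F_h$. Every curve has the other copy in its exterior. An inversion turns an outward sweep from this curve into an inward sweep, to which Lemma~\ref{lem:force} applies.

\smallskip\noindent{\bf Remark (unbounded curves and odd $k$).}
The proof of Theorem~\ref{thm:upper} is unchanged if the curves other than $\gamma$ may be bi-infinite. In that setting the lower bound extends to every odd $k=2q+1\ge3$. In~(c), move $r_6,\dots,r_1$ in this order, taking $r_i$ to $7+\frac i{14}$. This costs one crossing per pair instead of two. In place of~(d), extend all sides radially to infinity. The curves then leave $Z$ in two consecutive groups, each with one end of every curve. We can substitute as before, attaching parallel copies of the two halves of $\alpha_i$ to the two groups of ends at $Z_i$. A large circle $\gamma$ crosses each resulting curve twice. The proof of Lemma~\ref{lem:force} uses only the rounds and the boxes, so it again gives width at least $h\lceil q/7\rceil$ with $7^h+1$ curves.

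\section{Sweeping Non-piercing Regions}
\label{sec:np}
For the upper bound in Theorem~\ref{thm:np}, we use the main theorem of~\cite{DGRR24} in the form in which it is proved there.

\begin{theorem}[{\cite[Sections 3 and 5]{DGRR24}}]
\label{thm:dgrr}
Let $\Gamma$ be non-piercing. For every $\gamma\in\Gamma$ and $P$, there is a non-piercing sweep that consists of finitely many of the following operations, followed by a contraction to $P$ within a cell.
\begin{enumerate}[(i)]
\item Taking a new loop creates two crossings with one curve, which was disjoint from the sweep curve.
\item Bypassing a digon cell or a triangle cell does not increase the number of crossings with any curve.
\item Bypassing a visible vertex $v$ moves $v$ from the inside to the outside of the sweep curve, and adds two crossings with each of the two curves through $v$, and none with any other curve.
\end{enumerate}
\end{theorem}

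The lower bound rests on the fact that a non-piercing sweep must pass certain points before others.

\begin{lemma}
\label{lem:order}
Let $t$ be a regular time of a non-piercing sweep, and let $A$ and $B$ be the regions of two fixed curves. Let $a\in A$ and $b\in B$ be joined by a path $\sigma$, possibly trivial, that lies outside $\gamma$. Let $\lambda$ be a closed walk that goes from $a$ to a point $v\in A\cap B$ within $A$, then to $b$ within $B$, and then back along $\sigma$. Let $x$ be a point such that $x,P\notin A\cup B\cup\sigma$ and $\lambda$ has different winding numbers around $x$ and $P$. If $v$ is outside $\gamma_t$, then so is $x$.
\end{lemma}
\begin{proof}
The sets $A\setminus\tilde\gamma_t$ and $B\setminus\tilde\gamma_t$ are path-connected. So we can reroute the first two parts of $\lambda$, within $A$ and $B$ respectively, so that $\lambda$ avoids $\tilde\gamma_t$. As $A$ and $B$ are simply connected, this does not change the winding numbers around $x$ and $P$. The winding number of the new walk is constant on the connected set $\tilde\gamma_t$, which contains $P$. Hence $x\notin\tilde\gamma_t$.
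\end{proof}

\smallskip\noindent{\bf The construction.}
Let $k=2q+2$ with $q\ge1$, let $s\ge1$, and put $d=s+2$. For $i=1,\dots,s$, let $J_i=\{(i-1)q+1,\dots,iq\}$. We define $2s+3$ regions; see Figure~\ref{fig:np}. Three of them are rectangles:
\begin{align*}
\tilde\gamma&=[-3s-3,\,6sq+7]\times[-d,\,3s+3],\\
\Delta&=[-3s-2,\,6sq+6]\times[-d-2,\,0],\\
F&=[1,4]\times[-d-1,\,1].
\end{align*}
For $i=1,\dots,s$, there are two further regions.
\begin{itemize}
\item $B_i$ is obtained from the rectangle $[-i,\,6iq+5]\times[-i-1,\,i+1]$ by removing the \emph{notches} $(6j+2,\,6j+3)\times[-i-1,\,1)$ for $j\in J_i$, and adding the \emph{leg} $[6iq+4,\,6iq+5]\times[-d-1,\,0]$.
\item $C_i$ is the union of the \emph{bar} $[-s-2i-1,\,6iq+1]\times[s+2i,\,s+2i+1]$, the \emph{leg} $[-s-2i-1,\,-s-2i]\times[-d-1,\,s+2i]$, and the \emph{teeth} $[6j,\,6j+1]\times[-1,\,s+2i]$ for $j\in J_i$.
\end{itemize}
Finally, let $P=(0,3s+2)$ and $Q=[2,3]\times[\frac14,\frac34]$. The small rectangle $Q$ is not one of the regions. It lies in $F$ and in every $B_i$, and it is disjoint from $\Delta$ and from every $C_i$.

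\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.44]
\draw[dashed,thick] (-9,-4) rectangle (19,9);
\draw[very thick] (-8,-6) rectangle (18,0);
\draw[green!45!black,thick] (1,-5) rectangle (4,1);
\draw[blue,thick] (-1,-2)--(8,-2)--(8,1)--(9,1)--(9,-2)--(10,-2)--(10,-5)--(11,-5)--(11,2)--(-1,2)--cycle;
\draw[blue,thick] (-2,-3)--(14,-3)--(14,1)--(15,1)--(15,-3)--(16,-3)--(16,-5)--(17,-5)--(17,3)--(-2,3)--cycle;
\draw[red,thick] (-5,-5)--(-4,-5)--(-4,4)--(6,4)--(6,-1)--(7,-1)--(7,5)--(-5,5)--cycle;
\draw[red,thick] (-7,-5)--(-6,-5)--(-6,6)--(12,6)--(12,-1)--(13,-1)--(13,7)--(-7,7)--cycle;
\fill[gray] (2,0.25) rectangle (3,0.75);
\fill (0,8) circle (0.18);
\fill (6.5,0) circle (0.22);
\fill (12.5,0) circle (0.22);
\draw[fill=white] (8.5,0) circle (0.22);
\draw[fill=white] (14.5,0) circle (0.22);
\node at (0.8,8) {\small$P$};
\node at (18.2,8.2) {\small$\gamma$};
\node at (13.5,-5.1) {\small$\Delta$};
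\node at (2.5,-1) {\small$F$};
\node[blue] at (0,1.2) {\small$B_1$};
\node[blue] at (16,2.1) {\small$B_2$};
\node[red] at (7.9,4.5) {\small$C_1$};
\node[red] at (13.9,6.5) {\small$C_2$};
\end{tikzpicture}
\caption{The construction for $s=2$ and $q=1$. While the sweep curve passes through the grey rectangle $Q$, the white points on the boundary of $\Delta$ must be outside it, and the black points must still be in its region.}
\label{fig:np}
\end{figure}

\begin{lemma}
\label{lem:valid}
The boundaries of these regions form a non-piercing $k$-intersecting set in general position.
\end{lemma}
\begin{proof}
Vertical sides of different regions lie on different lines, and horizontal sides of different regions are disjoint. This gives general position.

Every other boundary crosses $\gamma$ twice, on its bottom side. The boundary of $F$ crosses those of $\Delta$ and of each $B_i$ twice. For $i<i'$, the region $B_i$ lies in the interior of $B_{i'}$ except for the end of its leg, which gives two crossings. The regions $C_i$ are disjoint from each other, from $F$, and from $B_{i'}$ for $i'<i$. Three kinds of pairs remain.

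The intersection $\Delta\cap B_i$ has $q+1$ components, separated by the notches. The intersection $\Delta\cap C_i$ has $q+1$ components, one in the leg and one in each tooth. In both cases each component hangs from the top side of $\Delta$ and reaches no other side, and the part of $B_i$ or $C_i$ above $\Delta$ is connected. These pairs are non-piercing and cross $2q+2=k$ times.

For $i'\ge i$, the $q$ teeth of $C_i$ enter $B_{i'}$ through its top side and end in its interior, away from the notches. These pairs are non-piercing and cross $2q$ times.
\end{proof}

\npthm*

\begin{proof}
For the upper bound, consider the sweep of Theorem~\ref{thm:dgrr} and a fixed curve $\alpha$. Initially, and just after a new loop is taken on $\alpha$, the sweep curve crosses $\alpha$ at most $k$ times. Otherwise this number grows only when a vertex on $\alpha$ is bypassed, and then by two. There are at most $k(n-2)$ vertices formed by $\alpha$ and another fixed curve, and each is bypassed at most once. The width is thus at most $k+2k(n-2)=k(2n-3)$.

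For the lower bound, use the construction with $s=\lfloor(n-3)/2\rfloor$, adding a small circle far away if $n$ is even. Consider any non-piercing sweep. By Observation~\ref{obs:mixed}, there is a regular time $t$ at which $Q$ contains a point $v$ outside $\gamma_t$ and a point $u$ inside $\gamma_t$. Fix $i$ and $j\in J_i$.

First we show that the point $m_j=(6j+\frac52,\,0)$, which lies in a notch of $B_i$, is outside $\gamma_t$. Apply Lemma~\ref{lem:order} to $F$ and $B_i$, with $a=(2,-d-1)$, $b=(6iq+\frac92,\,-d-1)$, and the segment $\sigma$ between them. Let $\lambda$ go up through $F$ to $v$, continue in $B_i$ above the notches, descend through the leg to $b$, and return along $\sigma$. This walk winds once around $m_j$ and does not wind around $P$. Since $v$ is outside $\gamma_t$, so is $m_j$.

Next we show that the segment $[6j,6j+1]\times\{0\}$, which lies in a tooth of $C_i$, is contained in $\tilde\gamma_t$. Suppose that a point $v'$ of this segment is outside $\gamma_t$. Apply Lemma~\ref{lem:order} to $C_i$, $\Delta$ and $v'$, with $a=b$ a point at the bottom of the leg of $C_i$. Let $\lambda$ go up the leg, along the bar, down the tooth to $v'$, and back through $\Delta$. This walk winds once around $u$ and does not wind around $P$. So $u$ is outside $\gamma_t$, a contradiction. As $t$ is regular, only finitely many points of the segment lie on $\gamma_t$. Hence the segment contains a point $M_j$ inside $\gamma_t$.

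The points $M_1,m_1,M_2,m_2,\dots,M_{sq},m_{sq}$ occur in this cyclic order on the boundary of $\Delta$, and they are alternately inside and outside $\gamma_t$. Therefore $\gamma_t$ crosses the boundary of $\Delta$ at least $2sq=(k-2)s$ times.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
For $k\le2$, the width of a sweep need not depend on the number of curves~\cite{SH90}. For larger $k$, we have shown that the worst-case width is $\Theta(k\log n)$, whether or not the input is non-piercing, and that it is $\Theta(kn)$ for sweeps that preserve the non-piercing property.

We have not determined the constant factors. For large $k$ and $n$, the two bounds in Theorem~\ref{thm:np} differ by a factor of about four. It would also be interesting to understand the range between the two kinds of sweeps. How small can the width be if the sweep curve may cut each region into at most $r$ components, for a fixed $r\ge2$? Finally, Theorem~\ref{thm:lower} uses the fact that the regions $\tilde\gamma_t$ are nested. We do not know whether a curve that may move back and forth can do better.

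\end{document}
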